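# A short proof of the homological characterization of ♯-filtered FI-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yu, and independently Ramos, proved that a finitely generated FI-module over a Noetherian ring is ♯-filtered as soon as one of its higher homology groups vanishes. We prove this from the definitions, using two one-paragraph lemmas. The proof works for all FI-modules over all rings. It also gives a local statement: if $s\ge1$ and $H_s(V)$ is nonzero in degree $n$, then $H_{s+1}(V)$ is nonzero in some degree $m$ with $n<m\le 2n$.

## 1. Introduction

Let $k$ be a ring. An *FI-module* $V$ is a functor from finite sets and injections to left $k$-modules. Put $V_n=V(\{1,\dots,n\})$. For $S\subseteq T$ and $v\in V(S)$, write $v^T$ for the image of $v$ in $V(T)$. Define submodules $JV$ and $V^{\le n}$ by
$$JV(T)=\sum_{S\subsetneq T}V(S)^T,\qquad V^{\le n}(T)=\sum_{S\subseteq T,\ |S|\le n}V(S)^T .$$
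The homology functors $H_s$ are the left derived functors of $H_0(V)=V/JV$.

Let $W$ be a functor on finite sets and bijections, that is, a sequence of $kS_n$-modules $W_n$. The FI-module *induced* from $W$ is
$$M(W)(T)=\bigoplus_{A\subseteq T}W(A).$$
If $W$ is concentrated in degree $n$, this is $k[\mathrm{FI}(n,-)]\otimes_{kS_n}W_n$, and we also write it as $M(W_n)$. Following Nagpal [N], an FI-module is *♯-filtered* if it has a finite filtration with quotients of this form.

**Theorem A.** *For any ring $k$ and any FI-module $V$, the following are equivalent.*

1. *$V^{\le n}/V^{\le n-1}\cong M(H_0(V)_n)$ for every $n\ge0$.*
2. *$H_s(V)=0$ for all $s\ge1$.*
3. *$H_1(V)=0$.*
4. *$H_s(V)=0$ for some $s\ge1$.*

*If $V=V^{\le g}$ for some $g$, in particular if $V$ is finitely generated, these conditions hold if and only if $V$ is ♯-filtered.*

For $k$ commutative Noetherian and $V$ finitely generated, this is the main theorem of Li and Yu [LY, Theorem 1.3].

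### Previous proofs

The difficult implication is (4)⇒(3).

* Li and Yu use the shift functor and the derivative $D$. By comparing degrees in projective resolutions and inducting on the generating degree, they show that a torsion-free $V$ is ♯-filtered if $DV$ is. They then show that $H_2(V)=0$ makes $V$ torsion-free, and run a second induction.
* Ramos [R, Theorem B] proved the theorem independently, also for $\mathrm{FI}_G$, using a theory of depth based on the derived functors of the powers of $D$. He allows any commutative ring. For condition (4) he assumes that $V$ is presented in finite degree.
* Gan [G, §3.5] gave a short deduction of (4)⇒(2) for modules presented in finite degree. It rests on a long exact sequence obtained from the Koszul complex, and on the acyclicity of high shifts of $V$. He derives the latter from the Church–Ellenberg torsion bound.

Bahran [B] records the equivalence for modules generated in finite degree.

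### What is new

The proof in Section 2 uses no shift or derivative functor, torsion theory, Koszul complex, Noetherian property or induction on the generating degree. Its only outside input is the elementary formalism of derived functors. It needs no finiteness hypothesis, and it gives (4)⇒(3) in the following stronger form, which I have not found in the literature.

**Theorem B.** *Let $V$ be any FI-module, $s\ge1$ and $n\ge0$. If $H_{s+1}(V)_m=0$ for all $m$ with $n<m\le2n$, then $H_s(V)_n=0$.*

This contains Gan's theorem [G, §3.8] that the top degrees of $H_1(V),H_2(V),\dots$ strictly increase when $V$ is presented in finite degree and not acyclic.

The model for the argument is the depth-zero case of the Auslander–Buchsbaum formula, where a socle element kills the maximal ideal but kills no basis vector of a free module. Here the role of the socle element is played by an alternating sum $\omega$ of $2^n$ injections. This operator, and the fact that it kills $JV$, are due to Church and Ellenberg [CE, §3], who use it to prove their saturation theorem in high degrees. The new step is to apply it, in every degree, to a syzygy module whose $H_1$ vanishes. The descent in Lemma 1 is similar to one in [GL2].

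Section 3 shows that $2n$ is sharp. Section 4 gives short proofs of the other three theorems in the introduction of [LY]. Neither section is needed for Theorems A and B.

## 2. Proof of Theorems A and B

The free FI-modules, meaning direct sums of linearized representable functors, are the $M(W)$ with every $W_n$ free over $kS_n$. The functor $M$ is exact and $H_0M(W)=W$. Applying $M$ to a free resolution of $W$ therefore gives
$$H_s(M(W))=0\qquad\text{for all } W \text{ and all } s\ge1. \tag{2.1}$$
Given $V$, choose an exact sequence $0\to K\to P\to V\to0$ with $P=M(W)$ free. The long exact sequence gives
$$H_1(V)\cong(K\cap JP)/JK,\qquad H_{s+1}(V)\cong H_s(K)\quad(s\ge1). \tag{2.2}$$

**Definition.** Let $n\le N$. An FI-module $V$ is *$(n,N)$-independent* if, for every $N$-element set $T$ and every family $v_S\in V(S)$ indexed by the $n$-subsets $S$ of $T$,
$$\sum_S v_S^T=0\quad\Longrightarrow\quad v_S\in JV(S)\ \text{ for every } S.$$
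It is *independent* if this holds for all $n\le N$.

An independent module satisfies condition (1) of Theorem A. To see this, consider the natural surjection
$$M(H_0(V)_n)\longrightarrow V^{\le n}/V^{\le n-1},\qquad ([v_S])_S\longmapsto\Big[\sum_S v_S^T\Big].$$
Both sides vanish on $T$ if $|T|<n$. If $|T|\ge n$, then $V^{\le n-1}(T)=\sum_{|S|=n}JV(S)^T$. So an element of the kernel has representatives with $\sum v_S^T=0$, and independence says that it is zero.

**Lemma 1.** *If $H_1(V)_m=0$ for $n<m\le N$, then $V$ is $(n,N)$-independent.*

*Proof.* We compare components in $P(T)=\bigoplus_{A\subseteq T}W(A)$. If $p\in P(A)$, then $p^T$ has components only at subsets of $A$, and its component at $A$ vanishes exactly when $p\in JP(A)$.

Suppose $\sum v_S^T=0$. Lift each $v_S$ to $p_S\in P(S)$. Then $\sum p_S^T\in K(T)$, so we can write
$$\sum_{|S|=n}p_S^T=\sum_{|A|=m}x_A^T,\qquad x_A\in K(A),$$
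with $m\ge n$ as small as possible ($m=N$ is possible). Suppose $m>n$. The left side has no component at any $m$-subset, so each $x_A$ lies in $K(A)\cap JP(A)$. This equals $JK(A)$, by (2.2) and the hypothesis. Hence $m$ can be lowered by one, a contradiction. So $m=n$, and comparing components at $S$ gives $p_S-x_S\in JP(S)$. Mapping to $V$ gives $v_S\in JV(S)$. ∎

**Lemma 2.** *If a submodule $K\subseteq P$ is $(n,2n)$-independent, then $K(S)\cap JP(S)=JK(S)$ whenever $|S|=n$.*

*Proof.* Put $T=S\times\{\pm1\}$. Each $\varepsilon\in\{\pm1\}^S$ gives an injection $f_\varepsilon\colon S\to T$, $i\mapsto(i,\varepsilon_i)$. For $x\in P(S)$ put
$$\omega x=\sum_\varepsilon\Big(\prod_{i\in S}\varepsilon_i\Big)\,(f_\varepsilon)_*x\ \in P(T).$$
If $x$ comes from $P(S\setminus\{i\})$, then $(f_\varepsilon)_*x$ does not depend on $\varepsilon_i$, and the terms cancel in pairs. Thus $\omega$ kills $JP(S)$.

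Now let $x\in K(S)\cap JP(S)$. Then $\omega x=0$ is a relation in $K(T)$ whose terms come from the *distinct* $n$-subsets $f_\varepsilon(S)$. By independence, the bijection $S\to f_\varepsilon(S)$ carries $x$ into $JK(f_\varepsilon(S))$. Hence $x\in JK(S)$. The reverse inclusion is clear. ∎

**Proof of Theorem B.** By (2.2), replacing $V$ by a syzygy reduces us to $s=1$. Then $H_1(K)_m=H_2(V)_m=0$ for $n<m\le2n$. By Lemma 1, $K$ is $(n,2n)$-independent. By Lemma 2 and (2.2), $H_1(V)_n=0$. ∎

**Proof of Theorem A.** The implication (2)⇒(4) is trivial. Repeated use of Theorem B gives (4)⇒(3). If (3) holds, then $V$ is independent by Lemma 1, which gives (1).

Assume (1). By (2.1) and the long exact sequence, ♯-filtered modules have no higher homology. This applies to each $V^{\le n}$. The quotient $V/V^{\le n}$ vanishes in degrees $\le n$, so it has a free resolution that does too. Hence $H_s(V)_n=H_s(V^{\le n})_n=0$ for all $s\ge1$ and all $n$. This is (2).

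Finally, we have just seen that ♯-filtered modules satisfy (2). Conversely, if $V=V^{\le g}$, then (1) exhibits a ♯-filtration. ∎

## 3. The bound $2n$ is sharp

We use an example from the introduction of [CE]. Take $k=\mathbb Q$ and $n\ge1$. Let $E_j$ be the induced module for which $E_j(T)$ has the $j$-subsets of $T$ as a basis. Let $\partial\colon E_j\to E_{j-1}$ send a set to the sum of its $(j-1)$-subsets. Let $L$, $K$ and $V$ be the kernel, image and cokernel of $\partial\colon E_n\to E_{n-1}$.

Write $\partial^*$ for the transpose. Counting gives $\partial^*\partial-\partial\partial^*=(2n-|T|)\,\mathrm{id}$ on $E_n(T)$. So $\partial^*\partial$ is positive definite for $|T|<2n$, and $L$ vanishes in degrees below $2n$. By (2.1), $H_2(V)\cong H_1(K)\subseteq H_0(L)$ also vanishes in these degrees, while $H_1(V)_n=K_n=\mathbb Q$. Thus for $s=1$ the bound $2n$ in Theorem B cannot be lowered.

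## 4. The other theorems of Li and Yu

In this section $k$ is commutative Noetherian and $V$ is finitely generated. The results are known.

Put $\deg X=\sup\{n:X_n\ne0\}$, with $\sup\emptyset=-\infty$. Put $\operatorname{hd}_sV=\deg H_s(V)$ and $\operatorname{gd}V=\operatorname{hd}_0V$, so that $\operatorname{gd}V\le g$ means $V=V^{\le g}$.

Like [LY], we use the Noetherian theorem [CEFN, Theorem A]: *every submodule of a finitely generated FI-module over a Noetherian ring is finitely generated.* In particular the torsion submodule of $V$, which consists of the elements killed by some injection, vanishes in large degrees. Its degree is denoted $\operatorname{td}V$.

### 4.1. Projective dimension

**Corollary 3** ([LY, Theorem 1.5]). *Let $V\neq0$ and put $W_n=H_0(V)_n$. Then $\operatorname{pd}V<\infty$ if and only if $V$ satisfies condition (1) of Theorem A and $\operatorname{pd}_{kS_n}W_n<\infty$ for all $n$. In that case*
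$$\operatorname{pd}V=\max_n\operatorname{pd}_{kS_n}W_n=\max_n\operatorname{pd}_kW_n,$$
*and this is at most the finitistic dimension of $k$.*

*Proof.* Finite projective dimension implies (4), so we may assume that all the conditions of Theorem A hold. By (2), the functor $H_0(-)_n$ turns a projective resolution of $V$ into one of $W_n$. So $\operatorname{pd}V\ge\operatorname{pd}_{kS_n}W_n$. Since $M$ is exact and preserves projectives, (1) gives $\operatorname{pd}V\le\max_n\operatorname{pd}_{kS_n}W_n$.

It remains to recall why $r=\operatorname{pd}_{kG}W<\infty$ implies $r=\operatorname{pd}_kW$, for a finite group $G$ and $W\ne0$. Clearly $r\ge\operatorname{pd}_kW$. Suppose the inequality is strict. Then the last map $P_r\to P_{r-1}$ of a shortest projective resolution is a $k$-split injection. The module $P_r$ is a summand of some $kG\otimes_kX\cong\operatorname{Hom}_k(kG,X)$. Equivariant maps into this module correspond to $k$-linear maps into $X$, so they extend along $k$-split injections. Hence $P_r\to P_{r-1}$ splits over $kG$, contradicting the minimality of $r$. ∎

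### 4.2. Nagpal's shift theorem

For a finite set $U$, put $\Sigma^UV(T)=V(T\sqcup U)$. The natural map $V\to\Sigma^UV$ has torsion kernel.

Suppose $\operatorname{gd}V\le g$. Then $V(T\sqcup U)$ is spanned by the images of the $V(A)$ with $|A|\le g$. Each such image comes from $\Sigma^UV(A\cap T)$, and it comes from $V(T)$ if $A\subseteq T$. So $\Sigma^UV$ is finitely generated, and
$$\operatorname{gd}\Sigma^UV\le g,\qquad \operatorname{gd}\operatorname{coker}(V\to\Sigma^UV)\le g-1. \tag{4.1}$$

For a finite set $S$, let $D_SV$ be the FI-module
$$D_SV(U)=H_0(\Sigma^UV)(S)=V(S\sqcup U)\Big/\sum_{i\in S}V\big((S\setminus\{i\})\sqcup U\big)^{S\sqcup U}.$$
This is the iterated derivative of [CE]. It is a quotient of $\Sigma^SV$, hence finitely generated. By (4.1) it is zero for $|S|>g$. Therefore every sufficiently large set $U$ satisfies
$$|U|>\operatorname{td}D_SV\quad\text{for all }S. \tag{4.2}$$

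**Proposition 4** ([N, Theorem A], [LY, Theorem 1.7]). *If $U$ satisfies (4.2), then $\Sigma^UV$ is ♯-filtered. If $\operatorname{gd}V=g\ge0$, there is a complex*
$$0\to V\to F^0\to\dots\to F^g\to0$$
*with torsion homology, in which each $F^i$ is ♯-filtered and $\operatorname{gd}F^i\le g-i$.*

*Proof.* For the first claim it suffices to show that $F=\Sigma^UV$ is independent. Suppose $\sum_{|S|=n}v_S^T=0$ in $F(T)=V(T\sqcup U)$. Fix $S$ and put $U'=(T\setminus S)\sqcup U$, so that $T\sqcup U=S\sqcup U'$. Every other $n$-subset of $T$ misses a point of $S$, so its term vanishes in the quotient $D_SV(U')$. Hence the class of $v_S$ in $D_SV(U)$ maps to zero in $D_SV(U')$. By (4.2) this class is zero, which says that $v_S\in JF(S)$.

For the complex, put $C^0=V$. Let $F^i$ be a ♯-filtered shift of $C^i$, and put $C^{i+1}=\operatorname{coker}(C^i\to F^i)$. By (4.1), $\operatorname{gd}F^i\le\operatorname{gd}C^i\le g-i$, so $C^{g+1}=0$. The maps $F^i\to C^{i+1}\to F^{i+1}$ form the complex. Its homology modules are the kernels of the maps $C^i\to F^i$, which are torsion. ∎

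### 4.3. Regularity

Li and Yu deduce the next bound from the regularity theorem of [CE]. We prove it directly, adapting the induction of Li [L]; see also [C] and [G].

**Proposition 5** ([LY, Theorem 1.9]). *If $\operatorname{gd}V\le g$, then for all $s\ge1$,*
$$\operatorname{hd}_sV\le\max\{2g-1,\operatorname{td}V\}+s.$$

*Proof.* We first recall that $\operatorname{hd}_sX\le\deg X+s$ when $X$ has finite degree (see [GL1]). Filtering by degree, we may assume that $X$ is concentrated in one degree $t$. Consider the FI-modules
$$T\longmapsto\bigoplus_{A\subseteq T,\ |A|=t}X(A)\otimes_{\mathbb Z}\textstyle\bigwedge^s\mathbb Z^{T\setminus A}\qquad(s\ge0)$$
with the simplicial boundary maps. They resolve $X$, because the augmented chain complex of a nonempty simplex is contractible. The $s$-th term is induced from degree $t+s$, so the claim follows from (2.1).

Now we induct on $g$. If $g<0$ then $V=0$. Applying the claim to the torsion submodule of $V$, we may assume that $V$ is torsion-free. Choose $U$ satisfying (4.2) and form the exact sequence
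$$0\to V\to F\to C\to0,\qquad F=\Sigma^UV.$$
Then $\operatorname{gd}C\le g-1$. Also $H_s(V)\cong H_{s+1}(C)$ for $s\ge1$, since $F$ is ♯-filtered. If $g=0$, then $C=0$ and we are done. If $g\ge1$, it suffices to prove $\operatorname{td}C\le2g-2$, because induction then gives $\operatorname{hd}_{s+1}C\le2g-1+s$.

Write $\Sigma$ and $D$ for the shift and derivative by a one-point set, so that $DX=\operatorname{coker}(X\to\Sigma X)$. Put $L=\ker(C\to\Sigma C)$. Then $\deg L=\operatorname{td}C$ and $JL=0$. Since $F$ is torsion-free, the snake lemma gives an exact sequence
$$0\to L\to DV\to DF.$$
Let $I$ be the image of the last map. The module $DF\cong\Sigma^UDV$ is torsion-free by (4.2), so $I$ is torsion-free. By (4.1), $\operatorname{gd}I\le\operatorname{gd}DV\le g-1$. Induction gives $\operatorname{hd}_1I\le2g-2$. The exact sequence
$$H_1(I)\to H_0(L)=L\to H_0(DV)$$
now gives $\deg L\le\max\{2g-2,\,g-1\}=2g-2$. ∎

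## References

[B] C. Bahran, *Regularity and stable ranges of FI-modules*, arXiv:2203.06698.

[C] T. Church, *Bounding the homology of FI-modules*, arXiv:1612.07803.

[CE] T. Church and J. S. Ellenberg, *Homology of FI-modules*, Geom. Topol. 21 (2017), 2373–2418.

[CEFN] T. Church, J. S. Ellenberg, B. Farb and R. Nagpal, *FI-modules over Noetherian rings*, Geom. Topol. 18 (2014), 2951–2984.

[G] W. L. Gan, *A long exact sequence for homology of FI-modules*, New York J. Math. 22 (2016), 1487–1502.

[GL1] W. L. Gan and L. Li, *A remark on FI-module homology*, arXiv:1505.01777.

[GL2] W. L. Gan and L. Li, *Linear stable range for homology of congruence subgroups via FI-modules*, arXiv:1712.00890.

[L] L. Li, *Upper bounds of homological invariants of $FI_G$-modules*, arXiv:1512.05879.

[LY] L. Li and N. Yu, *Filtrations and homological degrees of FI-modules*, arXiv:1511.02977.

[N] R. Nagpal, *FI-modules and the cohomology of modular representations of symmetric groups*, arXiv:1505.04294.

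[R] E. Ramos, *Homological invariants of FI-modules and $FI_G$-modules*, arXiv:1511.03964.
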